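\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb}

\newcommand{\emb}{\operatorname{emb}}
\newcommand{\aut}{\operatorname{Aut}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{On the reconstruction of tanglegrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that a tanglegram is determined by its multideck unless
  almost half of its leaves, or more, lie close to another leaf in both
  trees at once. We also show that subtanglegrams on fewer than three
  quarters of the leaves do not suffice in general.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

This article deals with the reconstruction problem for tanglegrams,
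which are pairs of rooted binary trees on the same set of leaves
\cite{BKM}. The multideck of a tanglegram is the multiset of unlabeled
tanglegrams obtained by deleting one leaf. Clifton, Czabarka, Liu, Loeb,
Okur, Sz\'ekely and Wicke \cite{cat} studied whether the multideck
determines the tanglegram. They proved that it does, small sizes apart,
when one of the trees is a caterpillar.

Our results hold for trees of any shape. Let $\rho(X)$ be the least $k$
such that the tanglegram $X$ is determined, among those with the same
number of leaves, by the multiset of its subtanglegrams with $k$ leaves.
Let $c_D(X)$ be the number of leaves $x$ for which some leaf $y\neq x$
is at distance at most $D$ from $x$ in both trees.

\begin{theo}
  \label{main}
  For every tanglegram $X$ with $n\geq 2$ leaves and every integer
  $K\geq 1$,
  \begin{equation*}
    \rho(X)\leq 2\,c_{2K}(X)+26\,n\sqrt{\frac{\log_2(eK)}{K}}.
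  \end{equation*}
  In particular, for every $\varepsilon>0$ there is an integer $D$ such
  that every tanglegram with $c_D(X)\leq(\frac12-\varepsilon)n$ is
  determined by its multideck.
\end{theo}

The hypothesis fails very rarely. Whatever the two trees, the proportion
of matchings of their leaves which give a non-reconstructible tanglegram
is at most $n^{-(1/4-o(1))n}$, and almost all matchings satisfy
$\rho(X)\leq n^{4/5}\log n$.

The second result goes in the opposite direction.

\begin{theo}
  \label{lower}
  For every positive multiple $n$ of $4$, there is a tanglegram $X$ with
  $n$ leaves and $\rho(X)\geq 3n/4$. There is also a tanglegram with six
  leaves which is not determined by its multideck.
\end{theo}

Thus the largest value of $\rho$ has order $n$, and the coefficient $2$
in Theorem \ref{main} cannot be lowered below $3/4$. These results fall
short of a full answer to the question of \cite{cat}: we do not know
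whether every sufficiently large tanglegram is determined by its
multideck.

The proof of Theorem \ref{main} cuts both trees into small pieces by
means of a few marked leaves, and names the other leaves by the pieces
which contain them. A counting argument then uses the fact that the
marked leaves have few possible images. This follows the spirit of the
work of Lov\'asz \cite{lovasz} and M\"uller \cite{muller} on edge
reconstruction. Naming points by their relation to a small marked set is
a standard device in isomorphism testing, see \cite{babai}. The large
examples in Theorem \ref{lower} use the parity twist of Cai, F\"urer and
Immerman \cite{CFI}.

Section 1 fixes the terminology and Section 2 describes the pieces.
Theorem \ref{main} is proved in Section 3 and applied to random
matchings in Section 4. The examples are in Section 5.

\section{Tanglegrams and decks}

\subsection{Notations}

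All trees are rooted, binary and without planar structure. Distances are
counted in edges. A \textit{clade} is the set of leaves descending from
a vertex, and a \textit{cherry} is a clade with two elements. Two clades
are nested or disjoint. The tree with subtrees $T_1$ and $T_2$ at the
root is written $(T_1,T_2)$.

For a nonempty set $S$ of leaves, the restriction $T|S$ is the tree
whose clades are the nonempty traces on $S$ of the clades of $T$. One
writes $xy|z$ if $\{x,y\}$ is the cherry of $T|\{x,y,z\}$. A tree is
determined by its restrictions to three leaves, because a nonempty set
$C$ is a clade exactly when $xy|z$ for all distinct $x,y\in C$ and all
$z\notin C$.

A \textit{tanglegram} is an ordered pair $X=(L,R)$ of trees with the
same leaf set $V(X)$. Its size $|X|$ is its number of leaves, and $X|S$
stands for $(L|S,R|S)$. An \textit{embedding} of $F$ in $X$ is an
isomorphism from $F$ onto a restriction of $X$. The number of embeddings
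is denoted by $\emb(F,X)$.

A tree with $p$ leaves has $p-1$ inner vertices, hence at most $2^{p-1}$
automorphisms. So if $|F|=p$ and $|X|=n$, at most $2^{p-1}$ embeddings
have a given image, and
\begin{equation}
  \label{count}
  \emb(F,X)\leq \binom{n}{p}2^{p-1}.
\end{equation}

\subsection{Two classical lemmas}

The \textit{$k$-deck} of $X$ is the multiset of isomorphism classes of
the restrictions $X|S$ with $|S|=k$. The multideck is the
$(|X|-1)$-deck. The first lemma is Kelly's counting argument
\cite{kelly}.

\begin{lemma}
  \label{kelly}
  If two tanglegrams $X$ and $X'$ of size $n$ have the same $k$-deck,
  with $k\leq n$, then $\emb(F,X)=\emb(F,X')$ whenever $|F|\leq k$.
\end{lemma}
\begin{proof}
  The sum of $\emb(F,X|S)$ over all sets $S$ of size $k$ equals
  $\binom{n-|F|}{k-|F|}\emb(F,X)$.
\end{proof}

Hence $X$ is determined by its multideck if and only if $\rho(X)<|X|$.
The second lemma is the usual halving argument, found for instance in
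\cite{WY}.

\begin{lemma}
  \label{halving}
  Let $\mathcal{S}$ be a nonempty finite set of functions with a common
  domain. Some member of $\mathcal{S}$ is distinguished from all the
  others by its values at no more than $\log_2|\mathcal{S}|$ points.
\end{lemma}
\begin{proof}
  While two functions remain, choose a point where the remaining
  functions do not all agree. Keep only those which take there a least
  frequent value among the values attained. At most half are kept.
\end{proof}

\section{Positions of leaves}

\subsection{Definition}

Let $P$ be a nonempty set of leaves of a tree $T$ and let $x\notin P$ be
a leaf. Take the smallest clade which contains $x$ and meets $P$. Its
trace on $P$ is the \textit{position} of $x$ relative to $P$. This is a
clade of $T|P$, and $T|(P\cup\{x\})$ is obtained from $T|P$ by attaching
$x$ as a sibling of this clade. The position does not change when $T$ is
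restricted to a set containing $P\cup\{x\}$.

In a tanglegram, the position of $x$ is the pair of its positions in the
two trees. A leaf outside $P$ is \textit{crowded} if another leaf has
the same position, and \textit{lone} otherwise.

For distinct leaves $x,y$ of a tree, lying outside a set $Q$ of leaves,
write $x\prec_Q y$ if $xf|y$ for some $f\in Q$.

\begin{lemma}
  \label{determine}
  Let $Q$ be a nonempty set of leaves of $T$. Then $T$ is determined by
  $T|Q$, the positions relative to $Q$ of the other leaves, the relation
  $\prec_Q$, and the restrictions of $T$ to three leaves outside $Q$.
\end{lemma}
\begin{proof}
  Only triples with exactly two leaves $x,y$ outside $Q$ need an
  argument. If $x$ and $y$ have different positions, these determine
  $T|(Q\cup\{x,y\})$. Suppose that they have the same position, and let
  $A$ be the corresponding subtree of $T|Q$. In $T|(Q\cup\{x,y\})$, it
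  is replaced by one of
  \begin{equation*}
    ((A,x),y),\qquad ((A,y),x),\qquad (A,(x,y)).
  \end{equation*}
  Of the two relations $x\prec_Q y$ and $y\prec_Q x$, only the first
  holds in the first case, only the second in the second case, and
  neither in the third.
\end{proof}

\subsection{Cutting a tree into small pieces}

Draw $T$ in the plane and list its $n$ leaves from left to right. Call
\textit{$K$-net} the set of the leaves whose rank in this list is a
multiple of $K$. It has $\lfloor n/K\rfloor$ elements.

\begin{lemma}
  \label{net}
  Let $P$ be a nonempty set of leaves containing a $K$-net of $T$. Then
  at most $2K-2$ leaves have a given position relative to $P$, and any
  two of them are at distance less than $2K$.
\end{lemma}
\begin{proof}
  The clades of $T$ with a given nonempty trace on $P$ form a chain. Let
  $C$ be the smallest and $C'$ the largest. The leaves having this trace
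  as position are those of $C'\setminus C$. Clades are intervals of the
  list, so $C'\setminus C$ is a union of two intervals which avoid $P$.
  It therefore has at most $2K-2$ elements.

  The path between two of these leaves uses only inner vertices which
  belong to the subtree on $C'$ but not to the subtree on $C$. There are
  $|C'|-|C|$ such vertices.
\end{proof}

\section{Reconstruction}

Theorem \ref{main} is deduced at the end of this section from the
following statement.

\begin{theo}
  \label{general}
  Let $X$ be a tanglegram of size $n$ and let $P$ be a set of $p\geq 1$
  leaves, relative to which $b$ leaves are crowded. Let
  $\lambda=\log_2\big(\binom{n}{p}2^p\big)$. Then
  \begin{equation*}
    \rho(X)\leq 2b+18\sqrt{n\lambda}.
  \end{equation*}
\end{theo}

Fix a tanglegram $X'$ of size $n$ which is not isomorphic to $X$. The
letter $Y$ will stand for either $X$ or $X'$. Put $g=\sqrt{n\lambda}$.
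By (\ref{count}), there are at most $2^\lambda$ pairs $(Y,\phi)$ where
$\phi$ is an embedding of $X|P$ in $Y$.

Given such a pair, one identifies $P$ with $\phi(P)$. Positions in $Y$
relative to $\phi(P)$ then become pairs of clades of the two trees of
$X|P$, and can be compared for different pairs $(Y,\phi)$. Unless
another set is specified, the words position, crowded and lone refer to
the image of $P$.

\subsection{A subtanglegram which absorbs the crowded leaves}

\begin{prop}
  \label{absorb}
  There is a tanglegram $F$, with $P\subset V(F)$ and $F|P=X|P$, such
  that:
  \begin{enumerate}
  \item $|F|\leq p+b+3g+1$;
  \item $F$ embeds in $X$ or in $X'$;
  \item for every embedding $\psi$ of $F$ in $Y\in\{X,X'\}$, all leaves
    of $Y$ outside the image of $\psi$ are lone.
  \end{enumerate}
\end{prop}
\begin{proof}
  Let $B$ and $\Sigma$ be the sets of crowded and of lone leaves of $X$
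  relative to $P$. For an embedding $\phi$ of $X|P$ in $Y$, let
  $Z(Y,\phi)$ be the set of $x\in\Sigma$ such that no leaf of $Y$ has
  the position which $x$ has in $X$. Call $(Y,\phi)$ \textit{bad} if
  $|Z(Y,\phi)|>g$.

  Draw $\lceil g\rceil$ leaves of $X$ independently and uniformly. They
  all miss the set $Z(Y,\phi)$ of a given bad pair with probability at
  most $e^{-g^2/n}<2^{-\lambda}$. Hence some $H\subset\Sigma$ with
  $|H|\leq g+1$ meets $Z(Y,\phi)$ for every bad pair. Let
  $P_1=P\cup B\cup H$.

  Let $\phi$ be an embedding of $X|P_1$ in $Y$. We claim that $Y$ has at
  most $b+2g$ crowded leaves. Embeddings preserve positions, so $H$ does
  not meet $Z(Y,\phi|P)$, and the pair $(Y,\phi|P)$ is not bad. Choose
  one leaf of $Y$ in each position of a leaf of $\Sigma$ which occurs in
  $Y$. At least $|\Sigma|-g$ leaves are chosen, and their positions
  differ from those of $\phi(B)$. As $n=p+b+|\Sigma|$, at most $g$
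  leaves of $Y$ are neither chosen nor in $\phi(P\cup B)$. Call them
  extra. A crowded leaf belongs to $\phi(B)$, or is extra, or is a
  chosen leaf with the same position as an extra one. The claim follows.

  Among the embeddings of $X|P_1$ in $X$ or $X'$, choose one,
  $(Y_0,\phi_0)$, for which the set $B_0$ of crowded leaves is as large
  as possible. Define
  \begin{equation*}
    F=Y_0|(\phi_0(P_1)\cup B_0),
  \end{equation*}
  and identify $P$ with $\phi_0(P)$. Since $\phi_0(B)\subset B_0$, the
  first two properties hold.

  Let $\psi$ be an embedding of $F$ in $Y$. Then $\psi\phi_0$ is an
  embedding of $X|P_1$, and all leaves of $\psi(B_0)$ are crowded. By
  the choice of $\phi_0$, there is no other crowded leaf in $Y$. This is
  the third property.
\end{proof}

\subsection{Models}

Fix $F$ as in Prop.\ \ref{absorb}. An \textit{occurrence} is a pair
$(Y,\psi)$ where $\psi$ embeds $F$ in $Y$. By the third property, the
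image of $\psi$ consists of $\psi(P)$ and of all the leaves of $Y$ whose
position is that of a leaf of $F$. Therefore
\begin{equation}
  \label{image}
  \text{the image of $\psi$ depends only on $Y$ and $\psi|P$.}
\end{equation}

Given an occurrence, rename each leaf $\psi(f)$ as $f$, and rename each
remaining leaf of $Y$ by its position. The remaining leaves are lone, so
all names are distinct. The result is a labeled tanglegram isomorphic to
$Y$, called the \textit{model} of the occurrence. There is at least one
model. By (\ref{image}), there are at most $2^{\lambda+|F|}$.

For a set $C$ of positions, the \textit{$C$-part} of a model is its
restriction to the leaves whose names are in $V(F)\cup C$.

\begin{lemma}
  \label{parts}
  Assume that $X$ and $X'$ have the same $k$-deck and that
  $|F|+|C|\leq k\leq n$. Then each $C$-part arises from equally many
  occurrences in $X$ and in $X'$.
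\end{lemma}
\begin{proof}
  Let $G$ be the $C$-part of some model and let $N_Y(G)$ be the number
  of occurrences in $Y$ with $C$-part $G$. An embedding of $G$ in $Y$
  restricts on $F$ to an occurrence. Since it preserves positions, it
  sends every other leaf of $G$ to the leaf of $Y$ with the same name.
  Hence
  \begin{equation*}
    \emb(G,Y)=\sum_{G'}N_Y(G'),
  \end{equation*}
  where $G'$ runs over the $C$-parts such that $V(G)\subset V(G')$ and
  $G'|V(G)=G$. By Lemma \ref{kelly}, the left side is the same for $X$
  and $X'$. Every $G'\neq G$ in the sum is larger than $G$, so
  $N_X(G)=N_{X'}(G)$ by decreasing induction on $|G|$.
\end{proof}

\begin{lemma}
  \label{isolate}
  There are a set $C$ of at most $|F|+4\lambda$ positions and a model
  whose $C$-part differs from that of every other model.
\end{lemma}
\begin{proof}
  Let $Q=V(F)$. We attach two functions to each model.

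  The \textit{coarse function} is defined on the sets $E$ of at most
  three positions. Its value records which elements of $E$ are leaves of
  the model and, in each of the two trees, the restriction to these
  leaves and the relation $\prec_Q$ among them. The \textit{fine
    function} is defined on single positions. Its value records whether
  this position is a leaf of the model and, if so, the position of this
  leaf relative to $Q$. The values of both functions on positions in a
  set $C$ can be read from the $C$-part. By Lemma \ref{determine}, the
  two functions together determine the model.

  The relation $\prec_Q$ involves the image of $\psi$ only as a set. By
  (\ref{image}), the coarse function thus depends only on $Y$ and
  $\psi|P$, and there are at most $2^\lambda$ coarse functions. By Lemma
  \ref{halving}, one of them is singled out by its values on at most
  $\lambda$ sets $E$. Let $C_1$ be their union, so that
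  $|C_1|\leq 3\lambda$.

  The models with this coarse function have pairwise distinct fine
  functions, and their number is at most $2^{\lambda+|F|}$. By Lemma
  \ref{halving} again, one of them is singled out by the values of its
  fine function on a set $C_2$ of at most $\lambda+|F|$ positions. Take
  $C=C_1\cup C_2$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

\begin{proof}
  Take $C$ and the model given by Lemma \ref{isolate}. This model is
  isomorphic to exactly one of $X$ and $X'$, so its $C$-part arises from
  an occurrence in one of them and from no occurrence in the other. By
  Lemma \ref{parts}, the $k$-decks of $X$ and $X'$ differ whenever
  $|F|+|C|\leq k\leq n$. Since $1\leq p\leq\lambda\leq 2n$, one has
  \begin{equation*}
    |F|+|C|\leq 2(p+b+3g+1)+4\lambda\leq 2b+6g+8\lambda\leq 2b+18g.
  \end{equation*}
  This bound does not depend on $X'$. As $\rho(X)\leq n$ in any case,
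  the statement follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
  If $n<K$, all distances between leaves are at most $n$. Then
  $c_{2K}(X)=n$ and there is nothing to prove.

  If $n\geq K$, let $P$ be the union of a $K$-net of $L$ and a $K$-net
  of $R$. Then $1\leq p\leq 2n/K$, and $b\leq c_{2K}(X)$ by Lemma
  \ref{net}. The function $x\log_2(2en/x)$ increases for $0<x\leq 2n$,
  so
  \begin{equation}
    \label{lambda}
    \lambda\leq p\log_2\frac{2en}{p}\leq\frac{2n}{K}\log_2(eK).
  \end{equation}
  The inequality now follows from Theorem \ref{general}, because
  $18\sqrt2<26$.

  For the last assertion, choose $K$ with
  $26\sqrt{\log_2(eK)/K}\leq\varepsilon$ and let $D=2K$. The hypothesis
  then gives $\rho(X)\leq(1-\varepsilon)n<n$.
\end{proof}

\section{Random matchings}

Let $L$ and $R$ be any two trees with $n$ leaves. Let $X$ be the
tanglegram obtained by identifying their leaves along a uniformly random
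bijection. The estimates of this section are uniform in $L$ and $R$.

\begin{coro}
  The probability that $X$ is not determined by its multideck is at most
  $n^{-(1/4-o(1))n}$.
\end{coro}
\begin{proof}
  Fix $0<\varepsilon<\frac12$ and take $D$ from Theorem \ref{main}. Join
  two leaves if they are at distance at most $D$ in both trees. If $X$
  is not determined by its multideck, this graph has more than
  $(\frac12-\varepsilon)n$ non-isolated vertices. Colour a spanning
  forest of these vertices properly with two colours. The larger class
  contains a set $S$ of $s=\lceil(\frac14-\frac\varepsilon2)n\rceil$
  leaves, each of which has a neighbour outside $S$.

  At most $2^D$ leaves of a tree are within distance $D$ of a given
  leaf. So there are at most $2^n2^{Ds}$ ways to choose, in $L$, the set
  $S$ and one neighbour for each of its elements. The images in $R$ of
  the leaves outside $S$ can be chosen in $n!/s!$ ways, and then those
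  of $S$ in at most $2^{Ds}$ ways. The probability is therefore at most
  \begin{equation*}
    \frac{2^n4^{Ds}}{s!}=n^{-(1/4-\varepsilon/2-o(1))n},
  \end{equation*}
  and $\varepsilon$ is arbitrary.
\end{proof}

\begin{coro}
  With probability tending to $1$, one has $\rho(X)\leq n^{4/5}\log n$.
\end{coro}
\begin{proof}
  Let $K=\lceil n^{2/5}\rceil$. Fix $K$-nets $P_L$ of $L$ and $P_R$ of
  $R$ before drawing the bijection, and let $P$ be their union. Two
  leaves with the same position relative to $P$ also have the same
  position in $L$ relative to $P_L$, and in $R$ relative to $P_R$. By
  Lemma \ref{net}, at most $2Kn$ ordered pairs satisfy the condition in
  $L$, and each of them satisfies the condition in $R$ with probability
  at most $2K/(n-1)$.

  The expectation of $b$ is thus $O(K^2)$. By Markov's inequality,
  $b\leq n^{4/5}\sqrt{\log n}$ with probability tending to $1$. Theorem
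  \ref{general} and (\ref{lambda}) then give
  $\rho(X)=O(n^{4/5}\sqrt{\log n})$.
\end{proof}

\section{Tanglegrams with equal decks}

The two propositions below prove Theorem \ref{lower}.

\subsection{Twisted cycles}

Let $n=4m$. The leaves are the symbols $x_{i,s}$ with
$i\in\mathbb{Z}/2m$ and $s\in\mathbb{Z}/2$. For a vector
$t=(t_i)\in(\mathbb{Z}/2)^{2m}$, consider the trees
\begin{equation*}
  B_i(t)=\big((x_{i,0},x_{i+1,t_i}),(x_{i,1},x_{i+1,1+t_i})\big).
\end{equation*}
Fix a tree with $m$ numbered leaves. Replace its leaves by
$B_1(t),B_3(t),\dots,B_{2m-1}(t)$ to obtain $L(t)$, and by
$B_2(t),B_4(t),\dots,B_{2m}(t)$ to obtain $R(t)$. Let
$X(t)=(L(t),R(t))$, and let $e_i$ denote the $i$-th unit vector.

\begin{prop}
  The tanglegrams $X(0)$ and $X(e_1)$ are not isomorphic, and have the
  same $k$-deck for every $k<3m$.
\end{prop}
\begin{proof}
  The cherries of the two trees are the edges of a multigraph on the
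  leaves. It consists of two cycles for $X(0)$ and of one cycle for
  $X(e_1)$. This proves the first assertion.

  The \textit{profile} of a set $S$ of leaves is the sequence of numbers
  $a_i=|S\cap\{x_{i,0},x_{i,1}\}|$. For $u\in(\mathbb{Z}/2)^{2m}$, the
  permutation $x_{i,s}\mapsto x_{i,s+u_i}$ preserves profiles and
  carries $X(t)$ to $X(t')$, where $t'_i=t_i+u_i+u_{i+1}$. Hence all the
  $X(e_i)$ are isomorphic by maps which preserve profiles.

  Fix a profile with sum $k<3m$. As $\sum_i(a_i+a_{i+1})=2k<6m$, there
  is an index $i$ with $a_i+a_{i+1}\leq2$. A set $S$ with this profile
  contains at most two leaves of $B_i$, and so $X(0)|S=X(e_i)|S$.
  Therefore the sets with this profile contribute the same multiset to
  the $k$-decks of $X(0)$, of $X(e_i)$ and of $X(e_1)$. It remains to
  sum over the profiles.
\end{proof}

\subsection{An example with six leaves}

The leaves are $a_i,b_i,c_i$ for $i=1,2$. Let $A_i=((b_i,a_i),c_i)$ and
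$C_i=((b_i,c_i),a_i)$. Define
\begin{equation*}
  R=((((a_1,a_2),(c_1,c_2)),b_1),b_2)
\end{equation*}
and
\begin{equation*}
  L_0=(A_1,A_2),\qquad L_1=(C_1,A_2),\qquad L_2=(A_1,C_2).
\end{equation*}

\begin{prop}
  The tanglegrams $(L_0,R)$ and $(L_1,R)$ are not isomorphic, and have
  the same multideck.
\end{prop}
\begin{proof}
  The two leaves which lie in no cherry of the left tree are $c_1,c_2$
  for $L_0$ and $a_1,c_2$ for $L_1$. They form a cherry of $R$ in the
  first case only.

  Deleting a leaf of index $i$ gives the same result in $(L_0,R)$ and in
  $(L_i,R)$, because $A_i$ and $C_i$ become the same cherry. The
  permutation $(a_1\,c_1)(a_2\,c_2)$ is an isomorphism from $(L_2,R)$ to
  $(L_1,R)$ which preserves indices. So the leaves of each index
  contribute the same three tanglegrams to both multidecks.
\end{proof}

\begin{thebibliography}{9}

\bibitem{babai} L. Babai, On the complexity of canonical labeling of
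  strongly regular graphs, \textit{SIAM J. Comput.} 9 (1980), 212--216.

\bibitem{BKM} S. Billey, M. Konvalinka and F. A. Matsen IV, On the
  enumeration of tanglegrams and tangled chains, arXiv:1507.04976.

\bibitem{CFI} J.-Y. Cai, M. F\"urer and N. Immerman, An optimal lower
  bound on the number of variables for graph identification,
  \textit{Combinatorica} 12 (1992), 389--410.

\bibitem{cat} A. Clifton, \'E. Czabarka, K. Liu, S. Loeb, U. Okur,
  L. Sz\'ekely and K. Wicke, Reconstruction of caterpillar tanglegrams,
  arXiv:2501.13670.

\bibitem{kelly} P. J. Kelly, A congruence theorem for trees,
  \textit{Pacific J. Math.} 7 (1957), 961--968.

\bibitem{lovasz} L. Lov\'asz, A note on the line reconstruction problem,
  \textit{J. Combin. Theory Ser. B} 13 (1972), 309--310.

\bibitem{muller} V. M\"uller, The edge reconstruction hypothesis is true
  for graphs with more than $n\log_2 n$ edges, \textit{J. Combin. Theory
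    Ser. B} 22 (1977), 281--283.

\bibitem{WY} A. Wigderson and A. Yehudayoff, Population recovery and
  partial identification, \textit{Machine Learning} 102 (2016), 29--56.

\end{thebibliography}
\end{document}
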